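\documentclass[10pt,reqno,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
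\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\dv}{div}
\newcommand{\Sw}{\'Swi\k{e}ch}

\begin{document}
\title{Degenerate Mean Field Games in Hilbert Spaces:\\ Global Solutions for Lipschitz Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the second order mean field game (MFG) system in a Hilbert space, with an unbounded operator and arbitrarily degenerate noise, on every time interval. The data are Lipschitz, the Hamiltonian is convex, and nothing is assumed about the value function. This removes the $C^{1,1}$ hypothesis from the well-posedness theorem of \Sw\ and Wessels. The main step is to show that the feedback $\cH_p(x,Dv)$ exists almost everywhere along every optimal trajectory of a degenerate diffusion, and that following it is sufficient for optimality. For strictly convex Hamiltonians, $v$ is Fr\'echet differentiable almost everywhere with respect to the population. The solution is unique under strict Lasry--Lions monotonicity, and under plain monotonicity if one regular solution exists. Counterexamples show that existence fails without convexity or without compactness, and that plain monotonicity does not give uniqueness.
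\end{abstract}

{\small\noindent\textit{Mathematics Subject Classification (2020):} 35Q89, 35Q84, 35R15, 49L25, 49N80, 93E20.\\
\textit{Keywords and phrases:} mean field games, Hilbert spaces, degenerate diffusion, viscosity solutions, optimal feedback, superposition principle.}

\section{Introduction}

This paper concerns the system
\begin{align}
\partial_t v+Lv-\cH(x,Dv,m(t))&=0, & v(T,\cdot)&=G(\cdot,m(T)),\tag{HJB}\label{HJB}\\
\partial_t m-L^*m-\dv\big(\cH_p(x,Dv,m(t))\,m\big)&=0, & m(0)&=m_0,\tag{FP}\label{FP}
\end{align}
on a real separable Hilbert space $H$, where formally
\[
L\phi(x)=\la Ax,D\phi(x)\ra+\tfrac12\Tr[\sigma(x)\sigma^*(x)D^2\phi(x)].
\]
The unknowns are the optimal cost $v$ of one agent and the law $m$ of the population. The operator $A$ is unbounded, and $\sigma$ may degenerate or vanish. Agents driven by stochastic delay equations or stochastic PDEs are the standard examples.

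\Sw\ and Wessels \cite{SW} proved that this system has a solution, and that it is unique for convex Hamiltonians with monotone couplings. Both theorems rest on a hypothesis about the unknown, condition (A6) of \cite[Assumption 2.1]{SW}. It requires the viscosity solution of \eqref{HJB}, and two families of its approximations, to be bounded in $C^{1,1}$ with respect to a weaker norm. They verify it, using \cite{dFSW}, when the control cost is sufficiently convex. In their application this means a short horizon. In general, a degenerate HJB equation develops singularities even from smooth data.

Our main contribution is to remove (A6) for convex Hamiltonians. We prove existence for every $T$ and every $m_0\in\cP_2(H)$ (Theorem \ref{th:exist}), and uniqueness under strict monotonicity (Theorem \ref{th:unique}). We use no semiconcavity, nondegeneracy, strict convexity or absolute continuity. We also allow unbounded $\sigma$ and quadratic Hamiltonians, as anticipated in \cite{SW}. Under the strong $B$-condition, we allow drifts and costs that are Lipschitz only in the norm of $H$.

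Mean field games go back to \cite{HCM,LL}. In Hilbert spaces, the only well-posedness results we know beyond the linear-quadratic case are \cite{SW} and \cite{FeGS}. The latter treats cylindrical noise by means of its smoothing effect, and that setting is not covered here. In finite dimensions, degenerate systems are solved in \cite{CGPT} for local couplings. They are solved in \cite{CSS}, with common noise, for semiconcave value functions and bounded densities, so that $Dv$ exists $m$-a.e.\ by Rademacher's theorem. That argument is unavailable when $m$ is singular or $\dim H=\infty$. Lacker \cite{La} constructs Markovian equilibria for degenerate diffusions in $\R^d$ by compactness, without passing through the PDE system. For deterministic problems, differentiability of the value function along optimal trajectories is classical \cite{CS}, and results of this kind give meaning to the drift of first order MFG systems in \cite{MS,Si}. For degenerate diffusions, the verification and synthesis results known to us use second order jets \cite{GSZ} or additional regularity of $v$ \cite{dFSW}.

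We now describe the argument. The difficulty is that $v$ is only Lipschitz, while $m$ might live on the set where $v$ is not differentiable. Definition \ref{def:feedback} gives $\cH_p(x,Dv)$ a pointwise, single-valued meaning. For strictly convex $\cH$, it simply says that the Fr\'echet derivative $Dv$ exists. Section \ref{sec:HJB} proves that a controlled process is optimal if and only if this feedback exists along it almost everywhere and equals minus its drift (Theorem \ref{th:feedback}). The key observation is that a difference quotient of $v$ with step $h$, evaluated along an optimal trajectory, is a bounded submartingale over time steps $h$, up to errors of order $\sqrt h$. Its conditional increments are therefore summably small. This turns averaged optimality conditions into pointwise ones. We are not aware of this theorem even for $H=\R^d$.

The other ingredients adapt known ideas. Section \ref{sec:FP} represents solutions of the linear Fokker--Planck equation by mild solutions of an SDE, using the projection method of \cite{AT,Tr2}; see also \cite{Di}. Section \ref{sec:exist} combines the compactness in $H_{-1}$ from \cite{SW} with a set-valued fixed point argument in the spirit of \cite{La}. Section \ref{sec:unique} uses the Lasry--Lions argument in its control-theoretic form, as in \cite{CC}. Section \ref{sec:ex} contains examples, and Section \ref{sec:adv} solves the advertising game of \cite{SW} on an arbitrary horizon.

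Finally, we compare the statements more closely. Our results contain the well-posedness theorem \cite[Theorem 5.2]{SW}, see Remark \ref{rem:SW}. One might hope that (A6) could simply be deleted from \cite[Theorems 4.5 and 5.2]{SW}. Section \ref{sec:ex} shows that this is false in two respects. For nonconvex $\cH$, which \cite[Theorem 4.5]{SW} allows and we do not, there may be no solution for any $T$, although \eqref{HJB} has a $C^1$ solution for every $m$. Under non-strict monotonicity, uniqueness may fail for every $m_0$. The second example has no $C^{1,1}$ solution, so the notion of solution in \cite{SW} has to be widened. We also show that the compactness assumption shared by both papers cannot be dropped.

\section{Notation and Assumptions}\label{sec:not}

We write $\bar B_r$ for the closed ball of radius $r$ in $H$. The noise takes values in a separable Hilbert space $\Xi$, and $L_2(\Xi,H)$ is the space of Hilbert--Schmidt operators. For the operator $B$ below, $\|x\|_{-1}=\|B^{1/2}x\|$. The symbol $\|\cdot\|_*$ stands for $\|\cdot\|_{-1}$ or $\|\cdot\|$, as specified in (H1). The completions of $H$ in these norms are $H_{-1}$ and $H_*$. The $1$-Wasserstein distances for $\|\cdot\|$, $\|\cdot\|_{-1}$, $\|\cdot\|_*$ are $\bd_1,\bd_{-1},\bd_*$, and $\rho_1,\rho_{-1},\rho_*$ are the corresponding uniform distances between curves of measures. Let
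\[
\cS=\Big\{m\in C\big([0,T];(\cP_2(H),\bd_*)\big):\ \sup_t\int_H\|x\|^2\,m(t,\dd x)<\infty\Big\}.
\]
``$m$-a.e.'' refers to the measure $m(t,\dd x)\,\dd t$. We fix $T>0$ and $m_0\in\cP_2(H)$. The following assumption is in force unless stated otherwise.

\begin{assumption}\label{ass}
There are a constant $C$ and a modulus of continuity $\omega$ such that the following hold for all $x,y,p,q\in H$ and $\mu,\nu\in\cP_2(H)$.
\begin{enumerate}[label=(H\arabic*)]
\item $A$ is densely defined and maximal dissipative. The operator $B$ is self-adjoint, strictly positive and compact, and $A^*B$ is bounded. For some $c_0\ge0$, one of the following holds:
\[
\text{(W)}\quad -A^*B+c_0B\ge0,\ \ \|\cdot\|_*:=\|\cdot\|_{-1};\qquad\quad
\text{(S)}\quad -A^*B+c_0B\ge I,\ \ \|\cdot\|_*:=\|\cdot\|.
\]
\item $\|\sigma(x)-\sigma(y)\|_{L_2(\Xi,H)}\le C\|x-y\|_{-1}$.
\item $\cH$ is convex and Fr\'echet differentiable in $p$, $\|\cH_p(0,0,\mu)\|\le C$, and
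\[
|\cH(x,0,\mu)-\cH(y,0,\nu)|+\|\cH_p(x,p,\mu)-\cH_p(y,q,\nu)\|\le C(\|x-y\|_*+\|p-q\|)+\omega(\bd_*(\mu,\nu)).
\]
\item $|G(x,\mu)-G(y,\mu)|\le C\|x-y\|_*$, and $G(x,\cdot)$ is $\bd_*$-continuous on sets of measures with bounded second moments.
\end{enumerate}
\end{assumption}

Conditions (A1)--(A5) of \cite{SW}, together with convexity in $p$, imply Assumption \ref{ass} in case (W).

Closed balls of $H$ are compact in $H_{-1}$. Differentiating $\|\e^{tA}x\|_{-1}^2$ and $\|\e^{tA}x-x\|_{-1}^2$ for $x\in\mathcal D(A)$ gives, for $t\le T$,
\begin{equation}\label{eq:sg}
\|\e^{tA}x\|_{-1}\le C\|x\|_{-1},\qquad \|\e^{tA}x-x\|_{-1}\le C\sqrt t\,\|x\|,
\end{equation}
and in case (S) also
\begin{equation}\label{eq:sgS}
t\|\e^{tA}x\|^2\le\int_0^t\|\e^{sA}x\|^2\dd s\le C\|x\|_{-1}^2 .
\end{equation}

We introduce a drift, a running cost and a Lagrangian:
\begin{gather*}
b(x,q,\mu)=-\cH_p(x,q,\mu),\qquad \ell(x,q,\mu)=\la \cH_p(x,q,\mu),q\ra-\cH(x,q,\mu),\\
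\Lambda(x,a,\mu)=\sup_{p\in H}\{-\la a,p\ra-\cH(x,p,\mu)\}\in[-\cH(x,0,\mu),+\infty].
\end{gather*}
By convex duality, $\Lambda(x,b(x,q,\mu),\mu)=\ell(x,q,\mu)$ and
\begin{equation}\label{eq:K}
K(x,a,\mu):=\{q:\ b(x,q,\mu)=a\}=-\partial_a\Lambda(x,a,\mu).
\end{equation}
By (H3),
\begin{equation}\label{eq:lip}
\|b(x,q,\mu)-b(y,q,\nu)\|+\frac{|\ell(x,q,\mu)-\ell(y,q,\nu)|}{1+\|q\|}\le C\big(\|x-y\|_*+\omega(\bd_*(\mu,\nu))\big).
\end{equation}

\begin{definition}\label{def:feedback}
Let $u:H\to\R$. We write $\cH_p(x,Du(x),\mu)=w$ if the set $K=\{p:\cH_p(x,p,\mu)=w\}$ is nonempty and
\[
\inf_{p\in K}|u(x+z)-u(x)-\la p,z\ra|=o(\|z\|)\qquad\text{as }z\to0 .
\]
\end{definition}

For instance, if $\cH$ is a strictly convex function of an orthogonal projection of $p$, this asks for the partial derivative of $u$ along the range of the projection. For $h>0$ put $\delta_hu(x;z)=(u(x+hz)-u(x))/h$. In the next lemma, $x$ and $\mu$ are fixed and omitted from $\Lambda$ and $K$.

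\begin{lemma}\label{lem:convex}
Let $u$ be $R$-Lipschitz for $\|\cdot\|$, and Lipschitz for $\|\cdot\|_{-1}$.
\begin{enumerate}[label=(\roman*)]
\item $\cH_p(x,Du(x),\mu)$ has at most one value. It has its usual value if $u$ is Fr\'echet differentiable at $x$. If $\cH(x,\cdot,\mu)$ is strictly convex, it exists only in that case.
\item If $\cH_p(x,Du(x),\mu)=-a$, then $\Lambda(a)<\infty$ and, uniformly for $z$ in bounded sets,
\begin{align}
\limsup_{h\downarrow0}\delta_hu(x;z)&\le\Lambda(a-z)-\Lambda(a),\label{eq:up}\\
\liminf_{h\downarrow0}\delta_hu(x;z)&\ge\Lambda(a)-\Lambda(a+z).\label{eq:low}
\end{align}
\item If $\Lambda(a)<\infty$ and \eqref{eq:up} holds for each $z$, then $K(a)\cap\bar B_R\ne\emptyset$.
\item If $\Lambda(a)<\infty$ and \eqref{eq:up}, \eqref{eq:low} hold for each $z$, then $\cH_p(x,Du(x),\mu)=-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The gradient of a convex $C^{1,1}$ function is cocoercive. So $\cH_p(x,p_i,\mu)=w_i$ implies $\la p_1-p_2,w_1-w_2\ra\ge C^{-1}\|w_1-w_2\|^2$. Taking $z=h(w_1-w_2)$ in the definition shows that two values coincide. The second claim is clear. The third holds because $K$ is then a singleton.

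(ii) By \eqref{eq:K}, every $p\in K(a)$ satisfies $\Lambda(a)-\Lambda(a+z)\le\la p,z\ra\le\Lambda(a-z)-\Lambda(a)$.

(iii) We have $\Lambda(a-z)-\Lambda(a)\ge-R\|z\|$. So $a$ minimizes $\Lambda+R\|\cdot-a\|$, and $0\in\partial\Lambda(a)+\bar B_R$.

(iv) Denote the left sides of \eqref{eq:up} and \eqref{eq:low} by $D^+(z)$ and $D^-(z)$. They are positively homogeneous, so $D^+(z)\le\Lambda'(a;-z)$ and $-D^-(z)\le\Lambda'(a;z)$. They are also continuous, so we may replace the directional derivative $\Lambda'(a;\cdot)$ by its lower semicontinuous envelope. This envelope is the support function of the nonempty set $\partial\Lambda(a)=-K(a)$. Hence
\[
\inf_{p\in K(a)}\la p,z\ra\le D^-(z)\le D^+(z)\le\sup_{p\in K(a)}\la p,z\ra .
\]
The functions $\delta_hu(x;\cdot)$ and $D^\pm$ are equi-Lipschitz for $\|\cdot\|_{-1}$, and $\bar B_1$ is compact in this norm. So the distance from $\delta_hu(x;z)$ to $[D^-(z),D^+(z)]$ tends to zero uniformly in $z\in\bar B_1$. Since $\{\la p,z\ra:p\in K(a)\}$ is an interval, the claim follows.
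\end{proof}

We will apply this lemma to $u=v(t,\cdot)$ with $v$ continuous and $\mu\in\cS$. Then \eqref{eq:up} and \eqref{eq:low} are Borel conditions on $(t,x,a,z)$. The set of $(t,x,a)$ where they fail for some $z$ is analytic, hence universally measurable. This justifies our uses of Fubini's theorem and of image measures.

\section{The Linear Fokker--Planck Equation: Weak Solutions}\label{sec:FP}

An \emph{admissible pair} $(X,\alpha)$ on $[t_0,T]$ is defined on some filtered probability space with a cylindrical Wiener process $W$ in $\Xi$. It consists of a progressively measurable process $\alpha$ and a continuous mild solution $X$ of
\begin{equation}\label{eq:SDE}
\dd X_t=(AX_t+\alpha_t)\,\dd t+\sigma(X_t)\,\dd W_t,
\end{equation}
such that $\E\|X_{t_0}\|^2<\infty$ and $\|\alpha_t\|\le C(1+\|X_t\|)$ for some constant $C$. We write $\E_t=\E[\,\cdot\,|\cF_t]$. The maximal inequality for contraction semigroups and Gronwall's lemma give
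\begin{equation}\label{eq:mom}
\E_t\sup_{s\ge t}\|X_s\|^k\le C(1+\|X_t\|)^k,\qquad k=2,4 .
\end{equation}

Let $a:[0,T]\times H\to H$ be Borel with $\|a(t,x)\|\le C(1+\|x\|)$, and consider
\begin{equation}\label{eq:LFP}
\partial_tm-L^*m+\dv(a\,m)=0,\qquad m(0)=m_0 .
\end{equation}
A \emph{cylindrical function} is $\varphi(x)=\phi(\la x,f_1\ra,\dots,\la x,f_n\ra)$ with $\phi\in C_b^2(\R^n)$ and $f_i\in\mathcal D(A^*)$. For such $\varphi$, set $L_0\varphi=\la x,A^*D\varphi\ra+\frac12\Tr[\sigma\sigma^*D^2\varphi]$.

\begin{definition}\label{def:FP}
A curve $m\in\cS$ is a weak solution of \eqref{eq:LFP} if, for all $t$ and all cylindrical $\varphi$,
\[
\int_H\varphi\,\dd m(t)-\int_H\varphi\,\dd m_0=\int_0^t\!\!\int_H\big(L_0\varphi+\la a,D\varphi\ra\big)\,m(s,\dd x)\,\dd s .
\]
\end{definition}

If $(X,\alpha)$ is admissible and $\Law(X_0)=m_0$, It\^o's formula shows that $m(t)=\Law(X_t)$ is a weak solution with $a(t,x)=\E[\alpha_t|X_t=x]$. For the converse we use the finite dimensional superposition principle \cite[Theorem 2.5]{Tr}. It states that a narrowly continuous probability solution of a Fokker--Planck equation on $\R^n$, whose drift and diffusion matrix are integrable with respect to it, is the family of marginals of a solution of the associated martingale problem.

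\begin{theorem}\label{th:super}
If $m$ is a weak solution of \eqref{eq:LFP}, there is an admissible pair with $\alpha_t=a(t,X_t)$ and $\Law(X_t)=m(t)$ for all $t$. In particular, the weak solution is unique if $a$ is Lipschitz in $x$, uniformly in $t$.
\end{theorem}

\begin{proof}
Applying Gram--Schmidt to a sequence dense in the graph norm, we get an orthonormal basis $(f_k)$ of $H$ whose span is a core for $A^*$. Use it to identify $H$ with $\ell^2\subset\R^{\mathbb N}$, and let $\Pi_n$ be the projection on the first $n$ coordinates. The functions
\[
\beta_k(t,x)=\la x,A^*f_k\ra+\la a(t,x),f_k\ra,\qquad \gamma_{kl}(x)=\la\sigma^*(x)f_k,\sigma^*(x)f_l\ra
\]
belong to $L^1(m)$. For $g\in L^1(m)$, let $g^n$ be its conditional expectation given $(t,\Pi_nx)$. The curve $(\Pi_n)_\#m$ solves the Fokker--Planck equation on $\R^n$ with coefficients $\beta^n_k,\gamma^n_{kl}$. So it is the family of marginals of a solution $P^n$ of the martingale problem. We view $P^n$ as a law on $C([0,T];\R^{\mathbb N})$, with canonical process $y$.

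For fixed $k$, the characteristics $\beta_k^n(t,y_t)$ and $\gamma_{kk}^n(t,y_t)$ of the $k$-th coordinate are uniformly integrable under $\dd t\otimes P^n$, being conditional expectations of fixed integrable functions. Hence their time integrals are tight in $C([0,T])$, and so is the martingale part \cite[Theorem VI.4.13]{JS}. Thus a subsequence of $(P^n)$ converges to a law $P$, whose marginals are $m(t)$.

Let $\varphi$ be a cylindrical function of finitely many coordinates, and put $g=L_0\varphi+\la a,D\varphi\ra$. For large $n$, the process $\varphi(y_t)-\int_0^tg^n(s,y_s)\dd s$ is a $P^n$-martingale. Given $\varepsilon>0$, choose a bounded continuous function $\tilde g$ of $t$ and finitely many coordinates with $\|g-\tilde g\|_{L^1(m)}<\varepsilon$. Then $\|g^n-\tilde g\|_{L^1(m)}<\varepsilon$ for large $n$. We replace $g^n$ by $\tilde g$ in the martingale identity, let $n\to\infty$, and then let $\varepsilon\to0$. This shows that $\varphi(y_t)-\int_0^tg(s,y_s)\dd s$ is a $P$-martingale.

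Put $\hat X_t=y_t$ if $y_t\in H$, which holds a.s.\ for each $t$, and $\hat X_t=0$ otherwise. The processes $M^k_t=y^k_t-y^k_0-\int_0^t\beta_k(s,\hat X_s)\dd s$ are continuous local martingales with brackets $\int_0^t\gamma_{kl}(\hat X_s)\dd s$. Since $\sum_k\gamma_{kk}=\|\sigma\|_{L_2}^2\in L^1(m)$, the series $M=\sum_kM^kf_k$ defines a continuous square integrable martingale in $H$. By \cite[Theorem 8.2]{DZ}, $M=\int\sigma(\hat X)\dd W$ on an extension of the probability space. Define the continuous process
\[
X_t=\e^{tA}\hat X_0+\int_0^t\e^{(t-s)A}a(s,\hat X_s)\dd s+\int_0^t\e^{(t-s)A}\sigma(\hat X_s)\dd W_s .
\]
For a bounded random variable $\zeta$, the bounded function $u(t)=\E[\zeta(X_t-\hat X_t)]$ satisfies $\la u(t),f\ra=\int_0^t\la u(s),A^*f\ra\dd s$. This holds for $f=f_k$, and hence for all $f\in\mathcal D(A^*)$. Weak solutions of $u'=Au$ are unique, so $u=0$. Thus $X$ is a modification of $\hat X$, which proves the first claim. The second follows from uniqueness in law for SDEs with Lipschitz coefficients.
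\end{proof}

By It\^o's formula for $X$, weak solutions also satisfy the equation for the larger class of test functions used in \cite[Definition 3.2]{SW}.

\section{The HJB Equation: Optimal Feedback}\label{sec:HJB}

In this section $\mu\in\cS$ is fixed. We write $\cH(t,x,p)$ for $\cH(x,p,\mu(t))$, and similarly for $b,\ell,\Lambda,K$. We write $G(x)$ for $G(x,\mu(T))$, and put $\omega_\mu(h)=\sup_{|t-s|\le h}\omega(\bd_*(\mu(t),\mu(s)))$.

A \emph{Lipschitz viscosity solution} of \eqref{HJB} is a continuous function $v$ on $[0,T]\times H$ with the following properties. It is Lipschitz in $x$, uniformly in $t$. It is a $B$-continuous viscosity solution in $(0,T)\times H$ in the sense of \cite[Definition 3.35]{FGS}. Finally,
\begin{equation}\label{eq:term}
v(t,x)-G(\e^{(T-t)A}x)\to0\quad\text{as $t\to T$, uniformly on bounded sets.}
\end{equation}

\subsection{Dynamic Programming}

A bounded progressively measurable $H$-valued process $q$ is called a \emph{control}. Its \emph{state} is the solution of
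\[
\dd Y_s=\big(AY_s+b(s,Y_s,q_s)\big)\dd s+\sigma(Y_s)\dd W_s .
\]
Let $Y,Y'$ be the states of one control, starting from $x,y$ at time $t$. Gronwall's lemma, \eqref{eq:sg}, \eqref{eq:sgS} and \eqref{eq:lip} give
\begin{equation}\label{eq:stab}
\E\|Y_s-Y_s'\|^2\le C\|x-y\|^2,\qquad \E\|Y_s-Y_s'\|_*^2\le C(s-t)^{-1}\|x-y\|_{-1}^2,
\end{equation}
with $C$ independent of the control and of $\mu$.

\begin{proposition}\label{prop:HJB}
Equation \eqref{HJB} with $m=\mu$ has a unique Lipschitz viscosity solution $v=v^\mu$. There is $R$, independent of $\mu$, such that
\begin{equation}\label{eq:vlip}
|v(t,x)-v(t,y)|\le\min\{R\|x-y\|,\ C(T-t)^{-1/2}\|x-y\|_{-1}\}.
\end{equation}
For every $r\ge R$ and $t<\tau\le T$,
\begin{equation}\label{eq:DPP}
v(t,x)=\inf_q\E\Big[\int_t^\tau\ell(s,Y_s,q_s)\dd s+v(\tau,Y_\tau)\Big],\qquad Y_t=x,
\end{equation}
where $q$ ranges over $\bar B_r$-valued controls adapted to the increments of $W$ after time $t$.
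\end{proposition}

\begin{proof}
By convexity, $\cH_r(t,x,p):=\sup_{\|q\|\le r}\{-\la b(t,x,q),p\ra-\ell(t,x,q)\}$ equals $\cH(t,x,p)$ for $\|p\|\le r$. At a contact point with a function that is $r$-Lipschitz in $x$, the gradient of a test function lies in $\bar B_r$. So such a function solves the equation with $\cH$ if and only if it solves the one with $\cH_r$.

Let $V$ be the value function for controls $q_s=R(s)u_s$, where $u_s\in\bar B_1$ and $R(\cdot)$ is continuous and positive. By \eqref{eq:lip} and \eqref{eq:stab}, $V(t,\cdot)$ has Lipschitz constant at most $C_1(1+\int_t^TR(s)\dd s)$, with $C_1$ independent of $R(\cdot)$ and $\mu$. For $R(s)=C_1\e^{C_1(T-s)}$ this bound equals $R(t)$. By Theorem \ref{th:FGS}, $V$ solves the equation with Hamiltonian $\cH_{R(t)}$. Hence it solves the one with $\cH$, and then the one with $\cH_r$ for each $r\ge R:=R(0)$.

The uniqueness part of Theorem \ref{th:FGS} now identifies $V$ with the value function for $\bar B_r$, which gives \eqref{eq:DPP}. Any other Lipschitz viscosity solution solves the equation with $\cH_r$ for large $r$, so it equals $V$. The second bound in \eqref{eq:vlip} follows from \eqref{eq:stab}.
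\end{proof}

Let $\xi\in L^2(\cF_t;H)$ and $\varepsilon>0$. Partition $H$ into countably many small Borel sets, and on each use a nearly optimal control for one of its points. By \eqref{eq:stab}, this gives a $\bar B_R$-valued control whose state with $Y_t=\xi$ satisfies
\begin{equation}\label{eq:eps}
\E\Big[\int_t^\tau\ell(s,Y_s,q_s)\dd s+v(\tau,Y_\tau)\Big]\le\E v(t,\xi)+\varepsilon .
\end{equation}

In the rest of this section we work on $[0,T']$ for an arbitrary $T'<T$, and take $h<(T-T')/2$. Constants may depend on $T'$ and on the admissible pairs considered. In particular, $v$ is uniformly Lipschitz for $\|\cdot\|_{-1}$ at all times involved.

\begin{lemma}\label{lem:comp}
Let $(X,\alpha)$ and $(Y,\beta)$ be admissible pairs driven by the same $W$, and put
\[
N=\|Y_t-X_t\|^2+h\,\E_t\int_t^{t+h}\|\beta_s-\alpha_s\|^2\dd s .
\]
Then $\E_t\|Y_s-X_s\|^2\le CN$ for $s\in[t,t+h]$, and
\[
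\E_t\Big\|Y_{t+h}-X_{t+h}-(Y_t-X_t)-\int_t^{t+h}(\beta_s-\alpha_s)\dd s\Big\|_{-1}^2\le ChN .
\]
\end{lemma}

\begin{proof}
The first bound follows from Gronwall's lemma. The vector in the second bound equals
\[
(\e^{hA}-I)(Y_t-X_t)+\int_t^{t+h}(\e^{(t+h-s)A}-I)(\beta_s-\alpha_s)\dd s+\int_t^{t+h}\e^{(t+h-s)A}(\sigma(Y_s)-\sigma(X_s))\dd W_s .
\]
Apply \eqref{eq:sg} to the first two terms, and It\^o's isometry with the first bound to the third.
\end{proof}

Let $Z^{t,x}$ solve \eqref{eq:SDE} with $\alpha=0$ and $Z_t=x$, and define
\[
Q_h(t,x,a)=\frac{\E\,v(t+h,Z^{t,x}_{t+h}+ha)-v(t,x)}h .
\]
This function is $R$-Lipschitz in $a$.

\begin{lemma}\label{lem:Q}
For all $t\le T'$ and $x,a,z\in H$ we have $Q_h(t,x,a)\ge-C(1+\|x\|+\|a\|)$, and
\begin{equation}\label{eq:Q}
\liminf_{h\downarrow0}\big[Q_h(t,x,a+z)-\delta_hv(t,x;z)\big]\ge-\Lambda(t,x,a).
\end{equation}
\end{lemma}

\begin{proof}
First let $a=b(t,x,q)$, and let $Y$ be the state of the constant control $q$ with $Y_t=x+hz$. By \eqref{eq:DPP} with $r\ge\|q\|$,
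\[
v(t,x+hz)\le\E\Big[\int_t^{t+h}\ell(s,Y_s,q)\dd s+v(t+h,Y_{t+h})\Big].
\]
As $h\to0$ we have $\sup_{s\in[t,t+h]}\E\|Y_s-x\|\to0$. So the expected integral is $h\Lambda(t,x,a)+o(h)$, and Lemma \ref{lem:comp} gives $\E\|Y_{t+h}-Z^{t,x}_{t+h}-h(a+z)\|_{-1}=o(h)$. This proves \eqref{eq:Q} for such $a$. For $q=z=0$, the expected integral and the error are both bounded by $Ch(1+\|x\|)$. Together with the Lipschitz continuity in $a$, this proves the first claim.

For general $a$ with $\Lambda(t,x,a)<\infty$, let $a_n$ minimize $\Lambda(t,x,\cdot)+n\|\cdot-a\|^2$. Then $a_n\to a$ and $\Lambda(t,x,a_n)\le\Lambda(t,x,a)$. By \eqref{eq:K}, $a_n=b(t,x,q_n)$ for some $q_n$. The left side of \eqref{eq:Q} is Lipschitz in $a$, so we may pass to the limit.
\end{proof}

For an admissible pair $(X,\alpha)$, put
\[
\lambda_t=\Lambda(t,X_t,\alpha_t),\qquad \varepsilon_h(t)=\sqrt h\,(1+\|X_t\|)+\E_t\Big[\frac1h\int_t^{t+h}\|\alpha_s-\alpha_t\|\dd s\Big].
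\]
We have $\lambda_t\ge-C(1+\|X_t\|)$ and $\varepsilon_h(t)\le C(1+\|X_t\|)$. Apply Lemma \ref{lem:comp} to $X$ and $Z^{t,X_t}$, and use the independence of the increments of $W$ from $\cF_t$. For each $z\in H$ this gives
\begin{equation}\label{eq:freeze}
\Big|Q_h(t,X_t,\alpha_t+z)-\frac{\E_tv(t+h,X_{t+h}+hz)-v(t,X_t)}h\Big|\le C\varepsilon_h(t).
\end{equation}
Let $h_k=k^{-3}$. By Lebesgue's differentiation theorem and conditional dominated convergence, $\varepsilon_{h_k}(t)\to0$ a.s., for a.e.\ $t$.

\begin{lemma}\label{lem:sub}
For every admissible pair on $[t_0,T]$ and $t_0\le t_1\le t_2\le T$,
\[
v(t_1,X_{t_1})\le\E_{t_1}\Big[\int_{t_1}^{t_2}\lambda_s\dd s+v(t_2,X_{t_2})\Big].
\]
\end{lemma}

\begin{proof}
By continuity we may assume $t_2\le T'$. For $E\in\cF_{t_1}$, the function $g(t)=\E[1_Ev(t,X_t)]$ is continuous. By \eqref{eq:freeze}, for $t\ge t_1$,
\[
\frac{g(t+h)-g(t)}h\ge\E\big[1_E\big(Q_h(t,X_t,\alpha_t)-C\varepsilon_h(t)\big)\big].
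\]
Integrate over $(t_1,t_2)$ and let $h=h_k\to0$. Fatou's lemma and Lemma \ref{lem:Q} with $z=0$ give $g(t_2)-g(t_1)\ge-\E[1_E\int_{t_1}^{t_2}\lambda_s\dd s]$.
\end{proof}

\subsection{Characterization of Optimality}

By Lemma \ref{lem:sub}, the cost $\E[\int_0^T\lambda_t\dd t+G(X_T)]$ of an admissible pair on $[0,T]$ is at least $\E v(0,X_0)$. We call the pair \emph{optimal} if equality holds.

\begin{theorem}\label{th:feedback}
An admissible pair on $[0,T]$ is optimal if and only if
\begin{equation}\label{eq:fb}
\cH_p(t,X_t,Dv(t,X_t))\ \text{ exists and equals }-\alpha_t\qquad\text{for $\dd t\otimes\mathbb P$-a.e.\ }(t,\omega).
\end{equation}
In particular, if $\cH$ is strictly convex in $p$, then along every optimal pair $v(t,\cdot)$ is a.s.\ Fr\'echet differentiable at $X_t$, for a.e.\ $t$.
\end{theorem}

\begin{proof}
Let the pair be optimal. By Lemma \ref{lem:sub}, $v(t,X_t)+\int_0^t\lambda_s\dd s$ is a submartingale with constant mean, hence a martingale. In Steps 1--3 we verify the hypotheses of Lemma \ref{lem:convex}(iv). There, limits in $h$ are taken along $h_k$. This does not change the upper and lower limits of $\delta_hv$, because $v$ is Lipschitz and $h_{k+1}/h_k\to1$.

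\textbf{Step 1: The upper bound.} By \eqref{eq:freeze} and the martingale property,
\[
Q_h(t,X_t,\alpha_t)\le-\E_t\Big[\frac1h\int_t^{t+h}\lambda_s\dd s\Big]+C\varepsilon_h(t).
\]
Lebesgue's differentiation theorem and the conditional Fatou lemma show that, for a.e.\ $t$, a.s.,
\begin{equation}\label{eq:s1}
\lambda_t<\infty,\qquad\limsup_hQ_h(t,X_t,\alpha_t)\le-\lambda_t .
\end{equation}
Now \eqref{eq:Q} with $a=\alpha_t-z$ gives, for all $z$ simultaneously,
\[
\limsup_h\delta_hv(t,X_t;z)\le\Lambda(t,X_t,\alpha_t-z)-\lambda_t .
\]
This is \eqref{eq:up}. By Lemma \ref{lem:convex}(iii), the element $q_t$ of least norm in $K(t,X_t,\alpha_t)$ exists and lies in $\bar B_R$, for a.e.\ $(t,\omega)$. It is the limit of the minimizers of $q\mapsto\cH(t,X_t,q)+\la\alpha_t,q\ra+\|q\|^2/n$, which depend continuously on $(t,X_t,\alpha_t)$. So $q$ has a progressively measurable version. Thus $X$ is the state of a $\bar B_R$-valued control $q$, and $\lambda_t=\ell(t,X_t,q_t)$ a.e.

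\textbf{Step 2: Difference quotients are almost submartingales.} Fix $z\in H$; constants in this step may depend on $z$. Put
\[
D_h(t)=\delta_hv(t,X_t;z),\qquad \Delta_h(t)=\E_tD_h(t+h)-D_h(t).
\]
Let $Y$ be the state of the same control $q$ with $Y_t=X_t+hz$. By \eqref{eq:stab}, $\E_t\|Y_s-X_s\|^2\le Ch^2$. Then \eqref{eq:lip} and Lemma \ref{lem:comp} give
\[
\E_t\int_t^{t+h}|\ell(s,Y_s,q_s)-\lambda_s|\dd s\le Ch^2,\qquad \E_t\|Y_{t+h}-X_{t+h}-hz\|_{-1}\le Ch^{3/2}.
\]
Applying Lemma \ref{lem:sub} to $Y$, we obtain
\[
v(t,X_t+hz)\le\E_t\Big[\int_t^{t+h}\lambda_s\dd s+v(t+h,X_{t+h}+hz)\Big]+Ch^{3/2}.
\]
Subtracting the martingale identity for $X$ yields $\Delta_h(t)\ge-C\sqrt h$. Hence $|\Delta_h|\le\Delta_h+2C\sqrt h$. On the other hand $|D_h|\le R\|z\|$, so telescoping gives $\int_0^{T'}\E\Delta_h(t)\dd t\le2R\|z\|h$. Therefore
\[
\int_0^{T'}\E|\Delta_h(t)|\dd t\le C\sqrt h .
\]
Since $\sum_k\sqrt{h_k}<\infty$, we conclude that $\Delta_{h_k}(t)\to0$ a.s., for a.e.\ $t$.

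\textbf{Step 3: The lower bound.} Apply \eqref{eq:freeze} with $z$ and with $0$, and subtract. By Step 2, for a.e.\ $t$, a.s.,
\begin{equation}\label{eq:s3}
Q_h(t,X_t,\alpha_t+z)-Q_h(t,X_t,\alpha_t)-\delta_hv(t,X_t;z)=\Delta_h(t)+O(\varepsilon_h(t))\to0 .
\end{equation}
The left side is $2R$-Lipschitz in $z$. By separability, it tends to zero for all $z$ outside a single null set. By \eqref{eq:Q}, $\liminf_hQ_h(t,X_t,\alpha_t+z)\ge-\Lambda(t,X_t,\alpha_t+z)$. Combining this with \eqref{eq:s1} and \eqref{eq:s3} gives
\[
\liminf_h\delta_hv(t,X_t;z)\ge\lambda_t-\Lambda(t,X_t,\alpha_t+z),
\]
which is \eqref{eq:low}. Since $T'<T$ is arbitrary, \eqref{eq:fb} follows.

\textbf{Step 4: Sufficiency.} Assume \eqref{eq:fb}. By Lemma \ref{lem:convex}(ii),(iii), the set $K(t,X_t,\alpha_t)$ meets $\bar B_R$ a.e., so $|\lambda_t|\le C(1+\|X_t\|)$. Let $g(t)=\E v(t,X_t)$. Fix $t\le T'$ and put $\tau=t+h$. Take $q$ and $Y$ from \eqref{eq:eps} with $\xi=X_t$ and $\varepsilon=h^2$, and define
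\[
z=\frac1h\int_t^\tau b(\tau,X_\tau,q_s)\dd s-\alpha_\tau,\qquad
r_h(t)=\sqrt h+\omega_\mu(h)+\frac1h\,\E\int_t^\tau\big(\|X_s-X_\tau\|+\|\alpha_s-\alpha_\tau\|\big)\dd s .
\]
Then $\|z\|\le C_2(1+\|X_\tau\|)$ with $C_2$ independent of $t$ and $h$. By continuity of translations in $L^1$, $\int_0^{T'}r_h(t)\dd t\to0$. Lemma \ref{lem:comp} and \eqref{eq:lip} give $\E\|Y_s-X_s\|\le Ch$ and
\[
\E\|Y_\tau-X_\tau-hz\|_{-1}+\E\int_t^\tau|\ell(s,Y_s,q_s)-\ell(\tau,X_\tau,q_s)|\dd s\le Chr_h(t).
\]
By Jensen's inequality, $\int_t^\tau\ell(\tau,X_\tau,q_s)\dd s\ge h\Lambda(\tau,X_\tau,\alpha_\tau+z)$. Inserting these bounds in \eqref{eq:eps}, we get for a.e.\ $t$
\begin{align*}
g(t)&\ge\E\big[v(\tau,X_\tau+hz)+h\Lambda(\tau,X_\tau,\alpha_\tau+z)\big]-Chr_h(t)\\
&\ge g(\tau)+h\,\E[\lambda_\tau-e_h(\tau)]-Chr_h(t),
\end{align*}
where
\[
e_h(s)=\sup_{\|y\|\le C_2(1+\|X_s\|)}\big[\lambda_s-\Lambda(s,X_s,\alpha_s+y)-\delta_hv(s,X_s;y)\big]^+ .
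\]
By Lemma \ref{lem:convex}(ii), $e_h\to0$ a.e. Since $K(s,X_s,\alpha_s)$ meets $\bar B_R$, we also have $e_h(s)\le2RC_2(1+\|X_s\|)$. Divide by $h$, integrate over $t\in(0,T')$, and let $h\to0$. This gives $g(0)\ge g(T')+\E\int_0^{T'}\lambda_t\dd t$. Letting $T'\to T$ shows that the pair is optimal.
\end{proof}

\begin{remark}\label{rem:nocomp}
So far, the compactness of $B$ has entered the proofs only through Lemma \ref{lem:convex}(iv). Theorem \ref{th:super} and the sufficiency of \eqref{eq:fb} hold without it.
\end{remark}

\section{The MFG System: Existence of Solutions}\label{sec:exist}

\begin{definition}\label{def:MFG}
A pair $(v,m)$ with $m\in\cS$ is a solution of \eqref{HJB}--\eqref{FP} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $v$ is the Lipschitz viscosity solution of \eqref{HJB}.
\item $\cH_p(x,Dv(t,x),m(t))$ exists $m$-a.e.
\item $m$ is a weak solution of \eqref{eq:LFP} for a Borel drift with $a=-\cH_p(x,Dv,m(t))$ $m$-a.e.
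\end{enumerate}
\end{definition}

Choose $M$ such that $\|b(x,q,\mu)\|\le M(1+\|x\|_*)$ for all $x$, $\mu$ and $\|q\|\le R$. Let $\mathcal A$ be the set of pairs $(m,a)$ such that $\|a(t,x)\|\le M(1+\|x\|_*)$ and $m$ is a weak solution of \eqref{eq:LFP}. Let $\cC$ be the set of their first components. For $\mu\in\cS$ and $(m,a)\in\mathcal A$, put
\[
J^\mu(m,a)=\int_0^T\!\!\int_H\Lambda(x,a(t,x),\mu(t))\,m(t,\dd x)\dd t+\int_HG(x,\mu(T))\,m(T,\dd x).
\]
The drift of a solution may be chosen so that $(m,a)\in\mathcal A$, by Lemma \ref{lem:convex}(ii),(iii). Theorem \ref{th:super}, Lemma \ref{lem:sub} and Theorem \ref{th:feedback} show that
\begin{equation}\label{eq:opt}
J^\mu(m,a)\ge\int_Hv^\mu(0,x)\,m_0(\dd x),\quad\text{with equality iff }a=-\cH_p(x,Dv^\mu,\mu(t))\ \ m\text{-a.e.}
\end{equation}

\begin{lemma}\label{lem:compact}
The set $\cC$ is convex and $\rho_*$-compact. Suppose $(m_n,a_n)\in\mathcal A$, and $m_n\to m$, $\mu_n\to\mu$ in $\cC$. Then there is $a$ with $(m,a)\in\mathcal A$ and $J^\mu(m,a)\le\liminf_nJ^{\mu_n}(m_n,a_n)$.
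\end{lemma}

\begin{proof}
A convex combination $m=\sum_i\theta_im_i$ solves \eqref{eq:LFP} with the drift
\begin{equation}\label{eq:mix}
a=\sum_i\theta_i\frac{\dd m_i}{\dd m}\,a_i ,
\end{equation}
so $\cC$ is convex. Represent $m\in\cC$ by Theorem \ref{th:super}. By \eqref{eq:mom},
\[
\int_{\|x\|>r}\|x\|^2m(t,\dd x)\le C\int_H\min\big\{(1+\|x\|)^2,\ r^{-2}(1+\|x\|)^4\big\}\,m_0(\dd x).
\]
So second moments are bounded and uniformly integrable, uniformly in $t$ and $m\in\cC$. The mild formulation gives, for $s\le t$,
\begin{equation}\label{eq:push}
\bd_1\big(m(t),(\e^{(t-s)A})_\#m(s)\big)\le C\sqrt{t-s}.
\end{equation}
By \eqref{eq:sg}, it follows that $\bd_{-1}(m(t),m(s))\le C\sqrt{t-s}$. Since balls of $H$ are compact in $H_{-1}$, the Prokhorov and Arzel\`a--Ascoli theorems show that every sequence in $\cC$ has a subsequence converging in $C([0,T];\cP_1(H_{-1}))$. The norm $\|\cdot\|$, extended by $+\infty$, is lower semicontinuous on $H_{-1}$. So the limit is carried by $H$ and has bounded second moments.

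In case (S), apply \eqref{eq:push} with $s=(t-\delta)^+$ to $m,m'\in\cC$, and use \eqref{eq:sgS} and $m(0)=m'(0)$. This gives
\[
\rho_1(m,m')\le C\sqrt\delta+C\delta^{-1/2}\rho_{-1}(m,m')\qquad\text{for all }\delta>0 .
\]
Hence in both cases the subsequence converges for $\rho_*$, and its limit lies in $\cS$.

It remains to prove the second claim assuming only that $m\in\cS$; this also shows that $\cC$ is closed. Pass to a subsequence realizing the lower limit. Let $\pi_n$ be the image of $m_n(t,\dd x)\dd t$ under $(t,x)\mapsto(t,x,a_n(t,x))$, viewed as a measure on $E=[0,T]\times H_*\times H_{-1}$. These measures are tight. Let $\pi$ be the limit of a further subsequence. Its $(t,x)$-marginal is $m(t,\dd x)\dd t$, and it is carried by the closed set of $(t,x,y)$ with $\|y\|\le M(1+\|x\|_*)$. Let $a(t,x)$ be the conditional mean of $y$ under $\pi$.

Suppose that $|g(t,x,y)|\le C(1+\|x\|^2+\|y\|^2)$, and that $g$ is continuous for the topology of $E$ on each of the closed sets $\{\|x\|+\|y\|\le r\}$. Tietze's theorem and uniform integrability give $\int g\,\dd\pi_n\to\int g\,\dd\pi$. The same holds with $g1_{[0,t]}$ in place of $g$, since the time marginal is Lebesgue measure. Every functional $\la\cdot,f\ra$ is $\|\cdot\|_{-1}$-continuous on bounded sets. So we may take $g=L_0\varphi(x)+\la y,D\varphi(x)\ra$ for cylindrical $\varphi$. In the same way, $\int\varphi\,\dd m_n(t)\to\int\varphi\,\dd m(t)$. Hence $(m,a)\in\mathcal A$.

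Let $(p_j)$ be dense in $H$ with $p_1=0$, and let $\Lambda_k(x,y,\nu)=\max_{j\le k}\{-\la y,p_j\ra-\cH(x,p_j,\nu)\}$. The function $\Lambda_k(x,y,\mu(t))$ is of the type just described. By (H3), $\Lambda_k(x,y,\mu_n(t))$ converges to it uniformly. Thus
\[
\liminf_n\int\Lambda(x,y,\mu_n(t))\dd\pi_n\ge\sup_k\int\Lambda_k(x,y,\mu(t))\dd\pi=\int\Lambda(x,y,\mu(t))\dd\pi .
\]
By Jensen's inequality, the right side is at least the running cost of $(m,a)$. The terminal costs converge by (H4) and dominated convergence.
\end{proof}

\begin{theorem}\label{th:exist}
Under Assumption \ref{ass}, the system \eqref{HJB}--\eqref{FP} has a solution for every $T>0$ and $m_0\in\cP_2(H)$. If $\cH$ is strictly convex in $p$, then for every solution the Fr\'echet derivative $Dv$ exists $m$-a.e.
\end{theorem}

\begin{proof}
For $\mu\in\cC$, define
\[
\Phi(\mu)=\Big\{m\in\cC:\ J^\mu(m,a)\le\int_Hv^\mu(0,x)\,m_0(\dd x)\ \text{ for some $a$ with }(m,a)\in\mathcal A\Big\}.
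\]
This set is convex, by \eqref{eq:mix} and the convexity of $\Lambda$.

To see that it is nonempty, use \eqref{eq:eps} with $t=0$, $\tau=T$, $\Law(\xi)=m_0$ and $\varepsilon=1/n$. Put $m_n(t)=\Law(Y_t)$ and $a_n(t,x)=\E[b(Y_t,q_t,\mu(t))\,|\,Y_t=x]$. Then $(m_n,a_n)\in\mathcal A$, and Jensen's inequality gives $J^\mu(m_n,a_n)\le\int v^\mu(0,\cdot)\dd m_0+1/n$. By Lemma \ref{lem:compact}, any limit point of $(m_n)$ belongs to $\Phi(\mu)$.

Next, let $\mu_n\to\mu$ in $\cC$. By \eqref{eq:lip} and (H4), the cost of a fixed $\bar B_R$-valued control is continuous in $\mu$. So \eqref{eq:DPP} gives $\limsup_nv^{\mu_n}(0,x)\le v^\mu(0,x)$. Also $v^{\mu_n}(0,x)\le C(1+\|x\|)$. Fatou's lemma and Lemma \ref{lem:compact} now show that the graph of $\Phi$ is closed.

By Kantorovich--Rubinstein duality, $(\cC,\rho_*)$ embeds affinely and isometrically in a normed space. The Kakutani--Fan--Glicksberg theorem gives $m\in\Phi(m)$. By \eqref{eq:opt}, $(v^m,m)$ is a solution. The last claim is Lemma \ref{lem:convex}(i).
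\end{proof}

\section{The MFG System: Uniqueness of Solutions}\label{sec:unique}

For a coupling $F$, write
\[
I_F(\mu,\nu)=\int_H\big(F(x,\mu)-F(x,\nu)\big)(\mu-\nu)(\dd x).
\]

\begin{assumption}\label{ass:mon}
$\cH(x,p,\mu)=\cH^0(x,p)-F(x,\mu)$, and $I_F\ge0$, $I_G\ge0$ on $\cP_2(H)\times\cP_2(H)$.
\end{assumption}

Moving $\cH^0(x,0)$ into $F$ does not change $I_F$. So we may assume $F=-\cH(\cdot,0,\cdot)$.

\begin{theorem}\label{th:unique}
Let Assumptions \ref{ass} and \ref{ass:mon} hold. Any two solutions $(v_1,m_1)$ and $(v_2,m_2)$ satisfy
\begin{equation}\label{eq:I0}
I_F(m_1(t),m_2(t))=0\ \text{ for all }t,\qquad I_G(m_1(T),m_2(T))=0 .
\end{equation}
If $I_F(\mu,\nu)=0$ implies $F(\cdot,\mu)=F(\cdot,\nu)$, and likewise for $G$, then $v_1=v_2$. The two solutions coincide in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $I_F(\mu,\nu)>0$ whenever $\mu\ne\nu$.
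\item $\cH^0_p(x,Dv_1(t,x))$ exists everywhere in $(0,T)\times H$, is Borel, and is Lipschitz in $x$, uniformly in $t$.
\item The noise acts in the controlled directions: for each $r$ there is $C_r$ such that
\[
\cH_p^0(x,p)-\cH^0_p(x,0)\in\{\sigma(x)\zeta:\ \|\zeta\|_\Xi\le C_r\}\qquad\text{for all }x\in H,\ p\in\bar B_r .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a_1,a_2$ be the drifts of the two solutions. By \eqref{eq:opt},
\[
J^{m_1}(m_1,a_1)\le J^{m_1}(m_2,a_2),\qquad J^{m_2}(m_2,a_2)\le J^{m_2}(m_1,a_1).
\]
We have $\Lambda(x,a,\mu)=\Lambda^0(x,a)+F(x,\mu)$, where $\Lambda^0$ is the Lagrangian of $\cH^0$. All four costs are finite, and the terms with $\Lambda^0$ cancel when we add the inequalities. This leaves
\[
\int_0^TI_F(m_1(t),m_2(t))\dd t+I_G(m_1(T),m_2(T))\le0 .
\]
The integrand is continuous and nonnegative, so \eqref{eq:I0} follows. Since \eqref{HJB} has a unique solution for given data, we obtain the claim about $v_1=v_2$, and also case (a).

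Moreover, both inequalities above must be equalities. So $(m_2,a_2)$ is optimal against $m_1$, and \eqref{eq:opt} gives
\[
a_i=-\cH_p^0(x,Dv_1)\qquad m_i\text{-a.e., for both }i=1,2 .
\]
In case (b), $m_1$ and $m_2$ therefore solve \eqref{eq:LFP} with the same Lipschitz drift. By Theorem \ref{th:super}, $m_1=m_2$.

In case (c), choose Borel sets $E_i$ of full $m_i$-measure on which the last identity holds. By Lemma \ref{lem:convex}(i), $a_1=a_2$ on $E_1\cap E_2$. Let $a=a_i$ on $E_i$, and $a=-\cH^0_p(x,0)$ elsewhere. By Lemma \ref{lem:convex}(ii),(iii), we can write $a=-\cH_p^0(x,0)+\sigma(x)\zeta(t,x)$ with $\|\zeta\|_\Xi\le C_R$. The choice of $\zeta$ with least norm is Borel. Both $m_i$ are marginals of solutions of the SDE with drift $a$. Girsanov's theorem reduces this SDE to one with Lipschitz coefficients, so it has uniqueness in law. Thus $m_1=m_2$.

In both cases, $v_1=v_2$ follows from Proposition \ref{prop:HJB}.
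\end{proof}

\begin{remark}\label{rem:SW}
Assume (A1)--(A6) of \cite{SW} and convexity in $p$. Then $v^\mu$ is the bounded viscosity solution considered there, and it is uniformly $C^{1,1}$ in $x$. So Definition \ref{def:MFG} agrees with \cite[Definition 4.1]{SW}, and case (b) applies. Thus Theorems \ref{th:exist} and \ref{th:unique} contain \cite[Theorem 5.2]{SW}.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Reaction-Diffusion Dynamics}

Let $\mathcal O'\subset\mathcal O\subset\R^d$ be bounded smooth domains. Let $H=L^2(\mathcal O)$, let $A$ be the Dirichlet Laplacian, and put $B=(-A)^{-1}$. Then (H1) holds in case (S). Let $\sigma$ be any constant Hilbert--Schmidt operator, let $g:\R\to\R$ be Lipschitz, and set
\[
\cH(x,p,\mu)=\tfrac12\|1_{\mathcal O'}p\|^2-\la g\circ x,p\ra-F(x,\mu).
\]
If $F$ and $G$ are Lipschitz for $\|\cdot\|$ and $\bd_1$, Assumption \ref{ass} holds. So the game with state equation $\dd X=(\Delta X+g(X)+1_{\mathcal O'}u)\dd t+\sigma\dd W$ and quadratic control cost is solvable for every $T$. In general the map $x\mapsto g\circ x$ is not Lipschitz for $\|\cdot\|_{-1}$, so this example lies outside the setting of \cite{SW}.

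\subsection{Necessity of the Hypotheses}

In the next three examples $\sigma=0$. Conditions (A1)--(A5) of \cite{SW} hold in all of them, except for the compactness of $B$ in Example \ref{ex:noncompact}.

\begin{example}[No solution without convexity]\label{ex:nonconvex}
Let $H=\R^2$, $A=0$, $B=I$, $G=0$ and $m_0=\delta_0$, and let $T>0$ be arbitrary. Take $\psi\in C_c^\infty(\R)$ with $\psi'(0)=1$. With $\kappa=\min\{\theta^-,1\}$, define
\[
f(y,\theta)=\psi(y)-2\kappa\,\psi(y/\kappa),
\]
where the last term is $0$ if $\kappa=0$. Then $f$ is bounded and Lipschitz, and it is smooth in $y$ for each $\theta$. The derivative $s(\theta):=\partial_yf(0,\theta)$ equals $1$ for $\theta\ge0$ and $-1$ for $\theta<0$. Let
\[
\cH(x,p,\mu)=\tanh p_1\tanh p_2-f\Big(x_2,\int y_1\,\mu(\dd y)\Big).
\]
Suppose $(v,m)$ is a solution, and put $\theta(t)=\int y_1\,m(t,\dd y)$. The function $\int_t^Tf(x_2,\theta(r))\dd r$ is a $C^1$ solution of \eqref{HJB}, so it equals $v$. The drift in \eqref{FP} is therefore $(-\tanh\partial_{x_2}v,0)$. Hence $m(t)$ stays on the line $\{x_2=0\}$, and
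\[
\theta'=-\tanh P,\qquad\text{where }P(t)=\int_t^Ts(\theta(r))\dd r .
\]
Thus $(\theta P)'=-P\tanh P-|\theta|$ a.e. Since $\theta(0)=P(T)=0$, integration gives $\theta\equiv P\equiv0$. But $\theta\equiv0$ implies $P(t)=T-t$, a contradiction. As $v$ is $C^1$, this conclusion does not depend on how the feedback is interpreted at singular points.
\end{example}

In the remaining two examples, $\cH(p)=\sqrt{1+\|p\|^2}-1$. Then $\Lambda(a)=1-\sqrt{1-\|a\|^2}$ on $\bar B_1$, and $\Lambda=+\infty$ elsewhere.

\begin{example}[No solution without compactness]\label{ex:noncompact}
Let $H=\ell^2$, $A=0$, $B=I$ and $m_0=\delta_0$. Let $G(x)=\gamma\exp(-\la Nx,x\ra)$, where $N=\operatorname{diag}(1-2^{-k})_{k\ge1}$ and $\gamma>1/T$. By Remark \ref{rem:nocomp}, a solution would give an optimal pair starting at $0$. Put $\Theta(y)=T\Lambda(y/T)+G(y)$. By Jensen's inequality, the cost of this pair is at least $\E\Theta(X_T)$. Constant drifts show that $v(0,0)\le\inf\Theta$. So $\Theta$ attains its infimum.

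However, $0$ is not a minimizer, since $\Theta(se_1)<\Theta(0)$ for small $s\neq0$. No $y\ne0$ is a minimizer either. Indeed, shifting its coordinates to the right preserves $\|y\|$ and strictly decreases $G$.
\end{example}

\begin{example}[No uniqueness under plain monotonicity]\label{ex:nonunique}
Let $H=L^2(0,1)$, and let $A$ generate the right shift with zero inflow, so that $\e^{tA}=0$ for $t\ge1$. The operator $B=((I-A)(I-A^*))^{-1}$ is compact and satisfies (A1), by \cite[Remark 2.2(iv)]{SW}. Take $0\ne f\in\mathcal D(A^*)$, so that $|\la x,f\ra|\le C\|x\|_{-1}$. Let $G(x)=\gamma\cos\la x,f\ra$ and $T\ge1$, and let $m_0\in\cP_2(H)$ be arbitrary. There is no coupling, so \cite[Assumption 5.1]{SW} holds, with alternative (iv)(b).

The terminal state $y_\alpha=\int_0^T\e^{(T-s)A}\alpha_s\dd s$ does not depend on $X_0$. The cost
\[
j(\alpha)=\int_0^T\Lambda(\alpha_s)\dd s+\gamma\cos\la y_\alpha,f\ra
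\]
is even and weakly lower semicontinuous. So it has a minimizer $\alpha\in L^2(0,T;\bar B_1)$, and $v(0,\cdot)\equiv\min j$. For large $\gamma$ we have $\min j<\gamma$, which forces $y_\alpha\ne0$. Both $\alpha$ and $-\alpha$ are optimal. By Theorem \ref{th:feedback}, they give two solutions, with $m(T)=\delta_{y_\alpha}$ and $m(T)=\delta_{-y_\alpha}$. By Theorem \ref{th:unique}(b), this system has no solution in the sense of \cite[Definition 4.1]{SW}.
\end{example}

\section{Application to Optimal Advertising}\label{sec:adv}

In the model of \cite[Section 7]{SW}, the goodwill $y$ of a firm follows
\[
\dd y(s)=\Big[b_0\Big(y(s),\int_{-d}^0\eta(\theta)y(s+\theta)\dd\theta\Big)+c\,u(s)\Big]\dd s+\sigma_0(y(s))\dd W(s),\qquad u\ge0 .
\]
The running cost is $\nu u^2+F$ and the terminal cost is $G$, where
\[
F(x,\mu)=G(x,\mu)=-\frac1{1+\e^{x_0}}+\int_H\e^{-(x_0-z_0)^2/2}\mu(\dd z),\qquad x=(x_0,x_1)\in H=\R\times L^2(-d,0).
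\]
We assume that $c,\nu>0$, that $b_0$ and $\sigma_0$ are Lipschitz, and that $\eta\in W^{1,2}(-d,0)$ with $\eta(-d)=0$.

Let $Ax=(-x_0,x_1')$ on $\{x:x_1\in W^{1,2},\ x_1(0)=x_0\}$, and let $B=(A^{-1})^*A^{-1}$. Then (H1) holds in case (W); see \cite[Section 3]{dFFS}. The vectors $(1,0)$ and $(0,\eta)$ belong to $\mathcal D(A^*)$. Hence $x_0$ and $\int\eta x_1$ are Lipschitz for $\|x\|_{-1}=\|A^{-1}x\|$. The lifted problem has $\sigma(x)=(\sigma_0(x_0),0)$ and
\[
\cH^0(x,p)=-\Big(b_0\Big(x_0,\int_{-d}^0\eta x_1\Big)+x_0\Big)p_0+\frac{c^2}{4\nu}(p_0^-)^2 .
\]
So Assumption \ref{ass} holds. The Gaussian kernel has a strictly positive Fourier transform. Hence $I_F=I_G\ge0$, with equality exactly when the $x_0$-marginals of the two measures agree.

Theorems \ref{th:exist} and \ref{th:unique} now show that \emph{for every $T>0$ and $\nu>0$ the MFG system has a solution, and all solutions have the same value function and the same distribution of goodwill at each time. If $\inf|\sigma_0|>0$, the solution is unique.} The corresponding result in \cite{SW} requires $\nu\ge C_1\e^{C_2T}T$.

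\appendix
\section{Viscosity Solutions and Value Functions}

We state the special case of \cite[Theorems 2.22, 2.24, 3.66, 3.67]{FGS} used in Proposition \ref{prop:HJB}. The trace condition required there is automatic, because $\sigma$ does not depend on the control.

\begin{theorem}\label{th:FGS}
Assume (H1) and (H2), with $B$ not necessarily compact. Let $U$ be a Polish space, and let $G:H\to\R$ be Lipschitz for $\|\cdot\|_*$. Let $(b,\ell):[0,T]\times H\times U\to H\times\R$ be continuous and bounded on $[0,T]\times\{0\}\times U$. Assume that $(b,\ell)$ is Lipschitz in $x$ for $\|\cdot\|_*$, uniformly in $(t,u)$, and uniformly continuous in $t$, uniformly for $u\in U$ and $x$ in bounded sets. Define
\[
V(t,x)=\inf_u\E\Big[\int_t^T\ell(s,Y_s,u_s)\dd s+G(Y_T)\Big],\qquad \dd Y_s=(AY_s+b(s,Y_s,u_s))\dd s+\sigma(Y_s)\dd W_s,\quad Y_t=x,
\]
where $u$ ranges over $U$-valued processes that are progressively measurable for the augmented filtration of $W-W_t$. Then $V$ does not depend on the probability space, is continuous, and satisfies the dynamic programming principle. It is the unique $B$-continuous viscosity solution of
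\[
\partial_tV+LV+\inf_{u\in U}\{\la b(t,x,u),DV\ra+\ell(t,x,u)\}=0\qquad\text{in }(0,T)\times H
\]
among functions of polynomial growth satisfying \eqref{eq:term}.
\end{theorem}

\end{document}
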